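\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\finish}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On Julia's lemma and holomorphic mappings of strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small Abstract. We give a short proof of Sukhov's theorem that a proper holomorphic mapping between strictly pseudoconvex domains with $C^2$ boundaries is H\"older continuous with every exponent less than $1$. The main tools are Julia's lemma and the mean value property of harmonic functions.}

\medskip

MSC: 32H40, 32H35.

Key words: strictly pseudoconvex domain, proper holomorphic mapping, boundary regularity, Siegel domain, Julia's lemma.

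\section{Introduction}

How smooth a holomorphic mapping of strictly pseudoconvex domains is at the boundary depends on how smooth the domains are. Ch.~Fefferman \cite{F} settled the case of biholomorphisms and $C^\infty$ boundaries, and L.~Nirenberg, S.~Webster and P.~Yang \cite{NWY} reproved his theorem by reflection. Boundaries of class $C^s$, $s>2$, were treated by L.~Lempert \cite{Le}, by S.~Pinchuk and S.~Khasanov \cite{PiKh}, and by Yu.~Khurumov \cite{Kh}. For $C^2$ boundaries, the H\"older exponent $1/2$ of G.~Henkin \cite{He} and S.~Pinchuk \cite{Pi1} long remained the best one with a published proof. A.~Sukhov obtained the following result, first when the source domain is of class $C^{2+\e}$ \cite{Su1}, and then in general \cite{Su2}.

\begin{thm}
\label{Main}
Let $\Omega_1,\Omega_2\subset\C^n$ be bounded strictly pseudoconvex domains with $C^2$ boundaries. Every proper holomorphic mapping $f:\Omega_1\to\Omega_2$ extends to a mapping of class $C^\alpha(\overline\Omega_1)$ for all $\alpha\in[0,1[$.
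\end{thm}

Sukhov's proof lifts $f$ to the space of complex hyperplanes, where the boundaries become totally real manifolds of class $C^1$. It uses the continuity of this lift, proved by scaling in \cite{PiKh}, and estimates of the Kobayashi metric near a totally real manifold \cite{CCS}. It also requires a family of attached discs, obtained by solving the Bishop equation in Sobolev spaces.

The proof below needs none of these steps. We send a boundary point and its image to infinity, so that each domain is locally enclosed between two nearly equal Siegel domains. We then apply Julia's lemma to $f$ and to a local inverse of $f$. The two inequalities say that, on the complex normal line, the squared length of the tangential part of the transformed mapping is almost a harmonic function. By the mean value property this tangential part varies slowly, and the theorem follows.

Apart from textbook facts, we quote only Pinchuk's theorem \cite{Pi2} that $f$ is unbranched when $n\ge2$. It is used in Sukhov's proof as well. Here it only supplies the local inverse, so for biholomorphisms it is not needed.

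Several ingredients are old. Lemma \ref{Half} reproduces the estimates of Henkin and Pinchuk. Lemma \ref{Julia} is a form of the Julia--Carath\'eodory theorem for the ball \cite[Section 8.5]{Ru}; versions for strictly pseudoconvex domains appear in \cite{Ab,BST}. Comparison with inner and outer ellipsoids is familiar from I.~Graham's work \cite{Gr}, and F.~Forstneri\v c \cite{Fo} used the Julia--Carath\'eodory theorem in his proof of Fefferman's theorem. The step that appears to be new is Proposition \ref{Key}, together with its application.

\section{Notations and classical facts}

We write $z=(z',z_n)\in\C^{n-1}\times\C$, and likewise $F=(F',F_n)$ for mappings. The derivative of a function of one variable is denoted by a dot. The unit disc is $\D$, and $B(p,r)$ is the Euclidean ball. Positive constants $c,C$ may change from line to line, but they never depend on the points under consideration. The notation $a\asymp b$ means $cb\le a\le Cb$.

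Let $d_j$ be the distance to $b\Omega_j$. Fix a $C^2$ defining function $\rho_j$ of $\Omega_j$ which is strictly plurisubharmonic near $\overline\Omega_j$; then $-\rho_j\asymp d_j$ on $\Omega_j$. For $p\in b\Omega_j$ let $\nu_p$ be the inner unit normal and $H_p$ the complex tangent space, so that $\C^n=H_p\oplus\C\nu_p$ is an orthogonal sum. Fix $r_0>0$ such that $B(p+r_0\nu_p,r_0)\subset\Omega_j$ for all $p\in b\Omega_j$. Then $d_j(p+t\nu_p)=t$ for $0<t<r_0$.

We use the following four results.

\begin{itemize}
\item[(A)] {\it Hopf lemma.} A negative subharmonic function $u$ on $\Omega_j$ satisfies $u\le-cd_j$.

\item[(B)] {\it Hardy--Littlewood lemma.} If $0<\alpha<1$ and $\|df\|\le Cd_1^{\alpha-1}$ on $\Omega_1$, then $f$ extends to a mapping of class $C^\alpha(\overline\Omega_1)$.

\item[(C)] {\it Julia--Carath\'eodory theorem for a half-plane} \cite{LV}. Let $\phi$ be holomorphic with $\Re\phi>0$ on $\{\Re\zeta>a\}\subset\C$. Then $\phi(x)/x$ has a limit $\lambda\in[0,\infty[$ as $x\to+\infty$ along the real axis, and $\Re\phi(\zeta)\ge\lambda(\Re\zeta-a)$.

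\item[(D)] {\it Pinchuk's theorem} \cite{Pi2}. For $n\ge2$, a proper holomorphic mapping between bounded strictly pseudoconvex domains in $\C^n$ with $C^2$ boundaries is locally biholomorphic.
\end{itemize}

For $n=1$ the mapping $f$ has finitely many critical points, by the Riemann--Hurwitz formula. Thus in every dimension $f$ is a finite covering, unbranched outside a finite subset of $\Omega_2$. From now on the case $n=1$ is included, with the components $z'$ absent.

\begin{lemma}
\label{Half}
Let $f$ be as in Theorem \ref{Main}.
\begin{itemize}
\item[(a)] $d_2(f(z))\asymp d_1(z)$ on $\Omega_1$.
\item[(b)] $f$ extends to a mapping of class $C^{1/2}(\overline\Omega_1)$. Moreover, $|df(p+t\nu_p)v|\le C|v|$ for $p\in b\Omega_1$, $v\in H_p$ and $0<t<r_0$.
\item[(c)] For all small $\sigma>0$ and all $q\in b\Omega_2$, the set $V=\Omega_2\cap B(q,\sigma)$ is star-shaped and contains no critical values of $f$. Every branch $g$ of $f^{-1}$ on $V$ satisfies $\operatorname{diam}g(V)\le C\sqrt\sigma$, with $C$ independent of $\sigma$.
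\end{itemize}
\end{lemma}

\proof (a) Apply (A) to the negative plurisubharmonic functions $\rho_2\circ f$ and $w\mapsto\max\{\rho_1(z):f(z)=w\}$.

(b) Let $\psi:\D\to\Omega_j$ be holomorphic. The function $\rho_j\circ\psi-c|\psi-\psi(0)|^2$ is subharmonic and $\rho_j\circ\psi<0$. Hence the means of $c|\psi-\psi(0)|^2$ over circles centred at $0$ are at most $-\rho_j(\psi(0))$, and so
\begin{equation}
\label{disc}
|\dot\psi(0)|^2\le Cd_j(\psi(0)).
\end{equation}
Take $\psi(\zeta)=f(z+r\zeta v)$ with $|v|=1$. By (a), we have $|df(z)v|\le Cd_1(z)^{1/2}/r$ whenever $z+r\D v\subset\Omega_1$. We may always take $r=d_1(z)$, and then (B) gives the first claim. If $z=p+t\nu_p$ and $v\in H_p$, the inner tangent ball allows $r=\sqrt{r_0t}$, which gives the second.

(c) Put $w^*=q+\sigma\nu_q/2$, and $w_\theta=(1-\theta)w+\theta w^*$ for $w\in V$, $0\le\theta\le1$. For small $\sigma$,
$$\rho_2(w_\theta)\le(1-\theta)\rho_2(w)+\theta\rho_2(w^*)+C\theta\sigma^2\le-c\theta\sigma .$$
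Thus $V$ is star-shaped about $w^*$, and $d_2(w_\theta)\ge c\theta\sigma$. There are no critical values near $b\Omega_2$, so the germ of $g$ at $w\in V$ continues to a mapping $B(w,d_2(w))\to\Omega_1$. Now (\ref{disc}) and (a) give $\|dg(w)\|\le Cd_2(w)^{-1/2}$. Therefore
$$|g(w)-g(w^*)|\le C\int_0^1(\theta\sigma)^{-1/2}\sigma\,d\theta\le C\sqrt\sigma .$$
\finish

\section{Holomorphic mappings of Siegel domains}

Fix $0<\e\le1/2$ and $R\ge1$. Put
$$h^-(Z)=\Re Z_n-(1+\e)|Z'|^2-R,\qquad h^+(Z)=\Re Z_n-(1-\e)|Z'|^2+R,$$
and consider the Siegel domains $S^\pm=\{h^\pm>0\}$. Clearly $S^-\subset S^+$.

\subsection{Julia's lemma}

We say that a curve $Z(x)$, defined for large real $x$, has {\it slope} $b\ge0$ if
$$Z_n(x)=bx+o(x),\qquad Z'(x)=o(\sqrt x)\qquad(x\to+\infty).$$
In this case $h^-(Z(x))=bx+o(x)$, so a curve of positive slope eventually lies in $S^-$.

\begin{lemma}
\label{Julia}
Let $F:S^-\to S^+$ be holomorphic. The limit $\lambda=\lambda(F)=\lim_{x\to+\infty}F_n(0,x)/x$ exists in $[0,\infty[$, and
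\begin{itemize}
\item[(i)] $h^+\circ F\ge\lambda h^-$ on $S^-$;
\item[(ii)] $F$ takes curves of slope $b>0$ to curves of slope $\lambda b$.
\end{itemize}
\end{lemma}

\proof The function $F_n+R$ has positive real part, so the limit exists by (C). Let $Z(x)$ have slope $b>0$, and fix $N>1$. For large $x$ the disc
$$\tau\mapsto(0,bx)+\tau\big(Z(x)-(0,bx)\big),\qquad|\tau|<N,$$
lies in $S^-$, because $h^-=bx+o(x)$ on it. The Schwarz lemma for $F_n+R$ on this disc gives
$$|F_n(Z(x))-F_n(0,bx)|\le\frac{2}{N-1}\big(\Re F_n(0,bx)+R\big).$$
Since $N$ is arbitrary,
\begin{equation}
\label{last}
F_n(Z(x))=\lambda bx+o(x).
\end{equation}

To prove (i), fix $W\in S^-$ and put $v=F'(W)$. The holomorphic function
$$\phi=F_n+R-(1-\e)\Big(2\sum_{j<n}F_j\bar v_j-|v|^2\Big)$$
satisfies $\Re\phi=h^+\circ F+(1-\e)|F'-v|^2>0$. The curve $(W',x)$ has slope $1$, and $(1-\e)|F'|^2<\Re F_n+R$. Hence (\ref{last}) gives $F'(W',x)=O(\sqrt x)$ and $\phi(W',x)/x\to\lambda$. Apply (C) to $\phi(W',\cdot)$ on the half-plane $\Re\zeta>(1+\e)|W'|^2+R$. At $\zeta=W_n$ we obtain $h^+(F(W))=\Re\phi(W)\ge\lambda h^-(W)$.

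Finally, along a curve of slope $b>0$, (i) and (\ref{last}) give
$$(1-\e)|F'|^2\le\Re F_n+R-\lambda h^-=o(x).$$
Together with (\ref{last}), this is (ii). \finish

\subsection{Growth along the axis}

\begin{prop}
\label{Key}
Let $F,G:S^-\to S^+$ be holomorphic mappings such that $G(F(Z))=Z$ whenever $Z$ and $F(Z)$ both lie in $S^-$. Put $\varphi(\zeta)=F'(0,\zeta)$ for $\Re\zeta>R$, and suppose that $0<\lambda(F)\le M$ and $|\varphi(2R)|\le M$. Then
$$|\varphi(x)|+x|\dot\varphi(x)|\le Cx^{4\sqrt\e},\qquad x\ge2R,$$
where $C$ depends only on $\e$, $R$ and $M$.
\end{prop}

\proof Write $\lambda=\lambda(F)$. The curve $F(0,x)$ has slope $\lambda>0$, and $G$ takes it to the curve $(0,x)$ of slope $1$. By Lemma \ref{Julia}(ii), $\lambda(G)=1/\lambda$. Lemma \ref{Julia}(i), applied to $F$ and to $G$, now gives
$$\lambda h^-\le h^+\circ F\quad\mbox{and}\quad h^-\circ F\le\lambda h^+\qquad\mbox{on }S^-.$$
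(The second inequality is trivial at the points which $F$ sends outside $S^-$.) Restrict both inequalities to the axis $Z=(0,\zeta)$. In terms of the harmonic function $u(\zeta)=\Re\big(F_n(0,\zeta)-\lambda\zeta\big)$ and the constant $L=(1+M)R$, they yield
\begin{equation}
\label{pinch}
(1-\e)|\varphi|^2-L\le u\le(1+\e)|\varphi|^2+L,\qquad\Re\zeta>R.
\end{equation}

Let $x>2R$. The mean of $u$ over the circle $|\zeta-x|=x/2$ equals $u(x)$. By Parseval's formula, the mean of $|\varphi|^2$ is at least $|\varphi(x)|^2+x^2|\dot\varphi(x)|^2/4$. Therefore (\ref{pinch}) implies
$$(1-\e)\Big(|\varphi(x)|^2+\frac{x^2}{4}|\dot\varphi(x)|^2\Big)-L\le u(x)\le(1+\e)|\varphi(x)|^2+L.$$
Since $\e\le1/2$, it follows that $x^2|\dot\varphi(x)|^2\le16(\e|\varphi(x)|^2+L)$. Thus the function $y(x)=(|\varphi(x)|^2+L/\e)^{1/2}$ satisfies
$$x|\dot y|\le x|\dot\varphi|\le4\sqrt\e\,y.$$
Integration gives $y(x)\le y(2R)(x/2R)^{4\sqrt\e}$, which bounds both $|\varphi|$ and $x|\dot\varphi|$ as required. \finish

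\section{Proof of Theorem \ref{Main}}

We may assume $0<\alpha<1$. Define $\e$ by $4\sqrt\e=1-\alpha$.

\subsection{Sending a boundary point to infinity}

Let $(\Omega,\rho)$ be either of the pairs $(\Omega_j,\rho_j)$. Let $p\in b\Omega$, and put $\hat\rho=\rho/|\nabla\rho(p)|$. In unitary coordinates centred at $p$ with $\nu_p=(0,1)$, Taylor's formula reads
$$\hat\rho(z)=-\Re\big(z_n+Q(z')\big)+|Az'|^2+O(|z_n||z|)+o(|z|^2).$$
Here $Q$ is a holomorphic quadratic form and $|Az'|^2$ is the Levi form on $H_p$. By compactness and strict pseudoconvexity, $Q$, $A$ and $A^{-1}$ are bounded and the remainders are uniform in $p$. Consider the automorphism
$$\xi=\Phi_p(z)=(Az',\,z_n+Q(z'))$$
of $\C^n$. It is bi-Lipschitz on bounded sets, uniformly in $p$, and $\Phi_p(p+\tau\nu_p)=(0,\tau)$ for $\tau\in\C$. In the new coordinates
$$\hat\rho=-\Re\xi_n+|\xi'|^2+O(|\xi_n||\xi|)+o(|\xi|^2).$$
Hence there are $s>0$ and $K\ge1$, valid for all boundary points of both domains, such that
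\begin{equation}
\label{taylor}
\big|\hat\rho+\Re\xi_n-|\xi'|^2\big|\le\e|\xi'|^2+K|\xi_n|^2\qquad\mbox{on }B(p,s).
\end{equation}
In particular, $\xi_n\ne0$ on $\Omega\cap B(p,s)$.

Define $Z=T_p(z)=(\xi'/\xi_n,1/\xi_n)$. This is a biholomorphism of $\{\xi_n\ne0\}$ onto $\{Z_n\ne0\}$. For any $R\ge K$, division of (\ref{taylor}) by $|\xi_n|^2$ gives
$$h^-(Z)\le-\hat\rho(z)/|\xi_n|^2\le h^+(Z),\qquad z\in B(p,s),\ \xi_n\neq0.$$
Put $E_p=T_p^{-1}(S^-)$. This is a connected set, and it contains $p+\tau\nu_p$ whenever $\Re(1/\tau)>R$. On $E_p$ we have $|\xi|^2=(1+|Z'|^2)/|Z_n|^2<1/R$. Consequently, for all large $R$ and with $C$ independent of $R$,
\begin{equation}
\label{incl}
E_p\subset\Omega\cap B(p,CR^{-1/2}),\qquad T_p\big(\Omega\cap B(p,s)\big)\subset S^+ .
\end{equation}

\subsection{The estimate of the normal derivative}

Let $p\in b\Omega_1$ and $q=f(p)\in b\Omega_2$. Objects with the index $p$ refer to $\Omega_1$, and those with the index $q$ refer to $\Omega_2$. Fix $\sigma<s$ so small that the diameters in Lemma \ref{Half}(c) are less than $s$, and put $V=\Omega_2\cap B(q,\sigma)$. Next fix $R>1/r_0$ so large that (\ref{incl}) holds and
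$$f(E_p)\subset V,\qquad E_q\subset V.$$
Since $f$ is uniformly continuous, $R$ can be chosen independently of $p$.

As $E_p$ is connected, there is a branch $g$ of $f^{-1}$ on $V$ with $g\circ f=\mathrm{id}$ on $E_p$. The closure of $g(V)$ contains $p$, so $g(V)\subset\Omega_1\cap B(p,s)$. By (\ref{incl}),
$$F=T_q\circ f\circ T_p^{-1}\qquad\mbox{and}\qquad G=T_p\circ g\circ T_q^{-1}$$
are holomorphic mappings from $S^-$ to $S^+$. Moreover, $G(F(Z))=Z$ whenever $Z$ and $F(Z)$ lie in $S^-$.

To check the other hypotheses of Proposition \ref{Key}, put
$$k(\tau)=\Phi_q\big(f(p+\tau\nu_p)\big),\qquad\Re(1/\tau)>R,$$
so that
\begin{equation}
\label{Fk}
F_n(0,1/\tau)=1/k_n(\tau),\qquad k'(\tau)=k_n(\tau)\,\varphi(1/\tau).
\end{equation}
Let $0<t\le1/(2R)$. The disc $|\tau-t|<t$ lies in the domain of $k$. On this disc Lemma \ref{Half}(a),(b) gives $|\rho_2(f(p+\tau\nu_p))|\le Ct$ and $|k(\tau)|^2\le Ct$. Hence $|\Re k_n|\le Ct$ there, by (\ref{taylor}) at the point $q$. The gradient estimate for harmonic functions gives $|\dot k_n(t)|\le C$. Since $k_n(t)\to0$ as $t\to0$, we also get $|k_n(t)|\le Ct$. In the other direction, Lemma \ref{Half}(a) and (\ref{taylor}) give
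$$ct\le-\hat\rho_2\big(f(p+t\nu_p)\big)\le\Re k_n(t)+K|k_n(t)|^2\le C|k_n(t)|.$$
Thus
\begin{equation}
\label{kn}
|k_n(t)|\asymp t,\qquad|\dot k_n(t)|\le C.
\end{equation}
By (\ref{Fk}) and (\ref{kn}), we have $c\le\lambda(F)\le C$ and $|\varphi(2R)|\le C$. So Proposition \ref{Key} applies, with $M$ independent of $p$.

Now differentiate the second identity in (\ref{Fk}). With $x=1/t$, we obtain from (\ref{kn}) and Proposition \ref{Key} that
$$|\dot k(t)|\le C\big(1+|\varphi(x)|+x|\dot\varphi(x)|\big)\le Ct^{-4\sqrt\e}=Ct^{\alpha-1}.$$
Since $\Phi_q$ is uniformly bi-Lipschitz on $\overline\Omega_2$, this means that
$$|df(p+t\nu_p)\nu_p|\le Ct^{\alpha-1},\qquad p\in b\Omega_1,\quad0<t\le1/(2R).$$
The derivatives in the directions of $H_p$ are bounded, by Lemma \ref{Half}(b). Every point $z\in\Omega_1$ near the boundary has the form $p+t\nu_p$ with $t=d_1(z)$. Hence $\|df\|\le Cd_1^{\alpha-1}$ on $\Omega_1$, and (B) completes the proof. \finish

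\end{document}
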